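\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bxi}{\boldsymbol{\xi}}
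\newcommand{\bga}{\boldsymbol{\gamma}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{\bf Optimal Non--Hermitian Delocalization\\ via the Minor Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Cipolloni and Landon: with very high
probability, every left or right unit eigenvector of an $N\times N$ i.i.d.\
matrix has overlap at most $C\sqrt{\log N/N}$ with a given unit vector. As in
their work, the bound covers the whole spectrum and the entries need only have
finite moments.

We build the matrix one row and column at a time, lowering the spectral
parameter by an amount read off from the current minor. This makes the
recentered resolvent of the Hermitization almost a martingale. The only inputs
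are Schur's complement formula and classical concentration inequalities.
\end{abstract}

\section{Introduction}

A uniformly distributed unit vector $\bv\in\cc^N$ satisfies
\begin{equation}\label{eq:intro}
\|\bv\|_\infty\le C\sqrt{\frac{\log N}{N}}
\end{equation}
with very high probability, and this order is attained. By unitary invariance,
the same is true of the eigenvectors of a complex Gaussian matrix. The problem
of optimal delocalization is to prove \eqref{eq:intro} for ensembles that have
no such symmetry.

For Wigner matrices, bounds with a small loss go back to \cite{ESY}, and to
\cite{KY} for arbitrary bases. The optimal order was reached in \cite{VW,BL},
and \cite{Osman} gives precise tail estimates. For non-Hermitian matrices with
independent sub-Gaussian entries, Rudelson and Vershynin \cite{RV} proved
\eqref{eq:intro} with $(\log N)^{9/2}$ in place of $(\log N)^{1/2}$, while
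local laws give the factor $N^{\varepsilon}$ under moment assumptions
\cite{AEK}. Cipolloni and Landon \cite{CL} then proved \eqref{eq:intro} in
every deterministic basis, for all eigenvectors of an i.i.d.\ matrix with
finite moments. More recently, Henheik and Knowles \cite{HK} obtained the
corresponding bound in the bulk of sparse directed Erd\H{o}s--R\'enyi graphs.

The proof in \cite{CL} starts from known local laws on polynomial scales and
a bound on the spectral radius. It carries the local laws to logarithmic
scales along an Ornstein--Uhlenbeck flow, in three stages, and then removes
the Gaussian component by an iterated Green's function comparison. We prove
the same theorem by an argument that is simpler in three respects.
\begin{enumerate}
\item[(i)] It quotes no result from random matrix theory. In particular it
needs no local law and no bound on the spectral radius.
\item[(ii)] It works with the given matrix, so there is no stochastic calculus
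and no comparison step.
\item[(iii)] One martingale estimate covers all scales, the bulk, the edge and
the exterior of the spectrum, and both real and complex entries. We never
solve the Dyson equation or study its stability.
\end{enumerate}

\subsection{Methodology}

As in \cite{AEK,CL}, we bound eigenvectors with eigenvalue near $z$ by
$\eta\Im G_{\bx\bx}$, where $G$ is the resolvent at $\ii\eta$ of the
Hermitization of $X-z$. Our time parameter is the size $n$ of the upper left
corner of $X$. By Schur's formula, adding a row and a column changes the old
entries of $G$ on average by about $\ii fG^2/N$, where $f>0$ is an explicit
function of $\eta$ and $\Tr G$. Since $\partial_\eta G=\ii G^2$, lowering
$\eta$ by $f/N$ cancels this drift. This defines a random sequence
$\rho=\eta_0\ge\eta_1\ge\dots\ge\eta_N$. We show that
$\Im G_{\bx\bx}\lesssim\rho$ along it as long as $N\rho\eta_n\ge K\log N$.

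It matters that $f$ is computed from the actual trace. With its deterministic
approximation, the error in the trace would feed back into the drift, and
controlling this feedback is the delicate part of \cite{CL}. The price is that
we do not know where $\eta_N$ lands. However, delocalization requires only one
good value of $\eta$, which may be random. We therefore try a grid of initial
values $\rho$ and select one with $N\rho\eta_N\asymp K\log N$.

Several ingredients come from earlier work. The method of characteristics
originates with Pastur \cite{Pastur}. Characteristics driven by the random
trace are due to von Soosten and Warzel \cite{vSW1,vSW2}. Our Lipschitz bound
for the flow, the grid of initial values and the summation along a
characteristic are discrete versions of arguments in \cite{vSW2}. Flows that
end at the desired distribution, and so need no comparison, appear in
\cite{vSW2} for entries with a regular density and in \cite{HK} for Bernoulli
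entries, in both cases for the bulk. The scale $N\rho\eta\asymp\log N$ is that
of \cite{CL}, and exposing the rows of a random matrix one at a time is
classical \cite{BS}. What we add is a random characteristic for the minor
process, which is available for any entry distribution, and the observation
that selecting its initial value replaces the analysis of the edge.

\subsection{Notations and conventions}

We write $[N]=\{1,\dots,N\}$, $\langle\bu,\bv\rangle=\bu^*\bv$ and
$A_{\bu\bv}=\langle\bu,A\bv\rangle$. The operator and Hilbert--Schmidt norms
are $\|A\|$ and $\|A\|_{\HS}$. We use $\|\cdot\|_p$ for the $\ell^p$ norm of a
vector, $|\cdot|$ for the Euclidean norm on $\cc^2$, and $\|\cdot\|_{L^p}$ for
moments of random variables. Unless another dependence is indicated, the
constants $c,C>0$ and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$
depend only on the moment bounds in Definition~\ref{def:model}. In particular,
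all estimates are uniform in $z$, $\rho$ and $\bx$. In the proofs $N$ is
sufficiently large.

\section{Main results}

\begin{definition}\label{def:model}
An $N\times N$ matrix $X$ is \emph{admissible} if its entries
$X_{ij}=N^{-1/2}\chi_{ij}$ are independent real or complex random variables
such that, for constants $C_p$ independent of $N$,
\[
\ee\chi_{ij}=0,\qquad \ee|\chi_{ij}|^2=1,\qquad
\ee|\chi_{ij}|^p\le C_p\quad\text{for all }p\in\mathbb{N}.
\]
\end{definition}

\begin{thm}\label{thm:main}
Let $X$ be admissible and let $D>0$. There is $C=C(D)$ such that every
deterministic unit vector $\bx\in\cc^N$ satisfies
\begin{equation}\label{eq:main}
\pp\left(\sup_{\bl,\br}\left[\frac{|\langle\bx,\bl\rangle|}{\|\bl\|_2}
+\frac{|\langle\bx,\br\rangle|}{\|\br\|_2}\right]
\ge C\sqrt{\frac{\log N}{N}}\right)\le N^{-D},
\end{equation}
where $\bl$ and $\br$ range over all left and right eigenvectors of $X$.
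\end{thm}

The real and complex i.i.d.\ matrices of \cite{CL} are admissible, so this
contains \cite[Theorem 2.2]{CL}. A union bound gives \eqref{eq:intro} in any
deterministic orthonormal basis.

\begin{rem}[Scope]
We do not need identical distributions, nor the condition $\ee\chi_{ij}^2=0$
in the complex case. On the other hand, \cite{CL} also proves averaged and
isotropic local laws with explicit errors on logarithmic scales. Our argument
bypasses those laws and does not reprove them.
\end{rem}

\section{Proof of Theorem~\ref{thm:main} by random characteristics}

We will truncate the entries in the proof of Theorem~\ref{thm:main}.
Everywhere else, $X$ has independent entries satisfying
\begin{equation}\label{eq:trunc}
\ee X_{ij}=0,\qquad \ee|X_{ij}|^2=N^{-1},\qquad
\ee|X_{ij}|^8\lesssim N^{-4},\qquad |X_{ij}|\le N^{-1/4}.
\end{equation}

\subsection{Hermitization of the minors}

Fix $z\in\cc$. For $0\le n\le N$ let $X_n$ be the upper left $n\times n$ corner
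of $X$, and let $\cF_n$ be the $\sigma$-algebra it generates. For $\eta>0$ set
\[
H_n:=\begin{pmatrix}0&X_n-z\\(X_n-z)^*&0\end{pmatrix},\qquad
G_n(\eta):=(H_n-\ii\eta)^{-1}.
\]
We label the coordinates of $\cc^{2N}$ by pairs $(j,a)$, where $j\in[N]$ is the
\emph{site} and the \emph{type} $a\in\{1,2\}$ indicates the block. Let $E_a$ be
the projection onto the coordinates of type $a$; vectors in its range are said
to have type $a$. We write $a':=3-a$, and $u_j\in\cc^2$ for the part of
$\bu\in\cc^{2N}$ at site $j$. The vector $\bx\in\cc^N$ is identified with the
type $2$ vector $(0,\bx)$. We extend $G_n(\eta)$ by zero to the sites $j>n$,
so that $G_0=0$.

The diagonal blocks of $G_n(\eta)$ are
\begin{equation}\label{eq:blocks}
\ii\eta\big((X_n-z)(X_n-z)^*+\eta^2\big)^{-1},\qquad
\ii\eta\big((X_n-z)^*(X_n-z)+\eta^2\big)^{-1}.
\end{equation}
Hence, if $\lambda_1,\dots,\lambda_n$ are the singular values of $X_n-z$, then
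for both types $a$,
\begin{equation}\label{eq:m}
\frac1N\Tr E_aG_n(\eta)=\ii\big(m_n(\eta)-\eta\big),\qquad
m_n(\eta):=\eta+\frac1N\sum_{j=1}^n\frac{\eta}{\lambda_j^2+\eta^2}.
\end{equation}
For $m>0$ define
\[
M(m):=\begin{pmatrix}-\ii m&-z\\-\bar z&-\ii m\end{pmatrix}^{-1}
=\frac{1}{m^2+|z|^2}\begin{pmatrix}\ii m&-z\\-\bar z&\ii m\end{pmatrix},
\qquad f(m):=\frac{m}{m^2+|z|^2}.
\]
Differentiation gives
\begin{equation}\label{eq:loglip}
|\eta\,\partial_\eta m_n(\eta)|\le m_n(\eta),\qquad
|m\,\partial_m f(m)|\le f(m).
\end{equation}
That is, $\log m_n$ and $\log f$ are $1$-Lipschitz functions of the logarithms
of their arguments.

\subsection{A resolvent bound on a short random scale}

\begin{thm}\label{thm:res}
Assume \eqref{eq:trunc} and let $D>0$. There is $C=C(D)$ such that for large
$N$, every $z\in\cc$ and every unit vector $\bx\in\cc^N$,
\[
\pp\left(\exists\,\eta\ge\frac1N:\
\eta\,|G_N(\eta)_{\bx\bx}|\le\frac{C\log N}{N}\right)\ge1-N^{-D}.
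\]
\end{thm}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $\tilde\chi_{ij}=\chi_{ij}\one\{|\chi_{ij}|\le N^{1/5}\}$. By the moment
bounds, its mean is $O(N^{-10})$ and its variance is $1+O(N^{-10})$. The matrix
$\hat X$ with entries
$(\tilde\chi_{ij}-\ee\tilde\chi_{ij})/(N\operatorname{Var}\tilde\chi_{ij})^{1/2}$
therefore satisfies \eqref{eq:trunc}. With probability at least $1-N^{-D-1}$ no
entry is truncated, and then $\|X-\hat X\|\le1/(2N)$ and $\|X\|\le N$.

Take a $1/(2N)$-net of the disc $\{|z|\le N\}$ with $O(N^4)$ points. Apply
Theorem~\ref{thm:res} to $\hat X$ at each of them, with $D+5$ in place of $D$.
All of these events hold together with probability at least $1-N^{-D}/2$.
Assume that they do, and let $\br$ be a unit right eigenvector of $X$. For the
point $z$ of the net closest to its eigenvalue, $A:=\hat X-z$ satisfies
$\|A\br\|_2\le1/N$. Let $\eta\ge 1/N$ be the scale that Theorem~\ref{thm:res}
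provides at $z$. By Cauchy--Schwarz and \eqref{eq:blocks},
\[
|\langle\bx,\br\rangle|^2
\le\langle\bx,(A^*A+\eta^2)^{-1}\bx\rangle\big(\|A\br\|_2^2+\eta^2\big)
\le2\eta\,|G_N(\eta)_{\bx\bx}|\le\frac{2C\log N}{N}.
\]
Left eigenvectors are right eigenvectors of the adjoint or the transpose of
$X$, according to convention, and both matrices are admissible. This proves
\eqref{eq:main} for large $N$. The supremum in \eqref{eq:main} is at most $2$,
so increasing $C$ covers the remaining $N\ge2$, and $N=1$ is trivial.
\end{proof}

\subsubsection{The minor process and its characteristics}

The \emph{characteristic} started at $\rho>0$ is defined by $\eta_0:=\rho$ and
\begin{equation}\label{eq:char}
\mu_n:=m_{n-1}(\eta_{n-1}),\qquad
\eta_n:=\Big(\eta_{n-1}-\frac{f(\mu_n)}{N}\Big)_+,\qquad n\in[N].
\end{equation}
If it reaches $0$, it stays there. Both $\mu_n$ and $\eta_n$ are
$\cF_{n-1}$-measurable.

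\begin{lem}\label{lem:lip}
For every realization of $X$, $\eta_N^2$ is a $1$-Lipschitz function of
$\rho^2$. If $\rho=2$ then $\eta_N\ge1$.
\end{lem}

\begin{proof}
Let $F(\eta)=f(m_{n-1}(\eta))/N$. By \eqref{eq:loglip} we have
$|F'|\le F/\eta$. Wherever $F<\eta$,
\[
\left|\frac{\mathrm{d}(\eta-F)^2}{\mathrm{d}(\eta^2)}\right|
=\Big(1-\frac F\eta\Big)|1-F'|
\le\Big(1-\frac F\eta\Big)\Big(1+\frac F\eta\Big)\le1.
\]
The map $\eta_{n-1}^2\mapsto\eta_n^2$ is continuous on $[0,\infty)$ and
vanishes elsewhere, so it is $1$-Lipschitz. Composing these maps proves the
first claim. Since $f(\mu_n)\le1/\mu_n\le1/\eta_{n-1}$, induction gives
$\eta_n\ge2-n/N$ when $\rho=2$.
\end{proof}

Suppose that $\eta_n>0$. Put $M_j:=M(\mu_j)$, and let $\cM_n$ be the block
diagonal matrix that acts as $M_j$ at each site $j\le n$ and as zero at the
other sites. We will follow
\[
Y_n:=G_n(\eta_n)-\cM_n,\qquad Y_0=0.
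\]
By \eqref{eq:char}, $\Tr\cM_n=2\ii\sum_{j\le n}f(\mu_j)=2\ii N(\rho-\eta_n)$.
Together with \eqref{eq:m} this gives, for $n<N$,
\begin{equation}\label{eq:trace}
\frac{1}{2N}\Tr Y_n=\ii(\mu_{n+1}-\rho).
\end{equation}
The diagonal blocks of the resolvent have natural size $\rho$, which may be
small. We therefore use the weights
\[
\omega_{11}=\omega_{22}:=\rho,\qquad\omega_{12}=\omega_{21}:=1.
\]
Let $\cV$ consist of $\bx$ and the $2N$ coordinate vectors. If $\bu,\bv\in\cV$
have types $s,t$, we write $\omega_{\bu\bv}:=\omega_{st}$.

\begin{prop}\label{prop:flow}
Assume \eqref{eq:trunc} and let $D>0$. There is $K=K(D)$ such that, with
$k:=K\log N$ and $N$ large, the following holds. Let $0<\rho\le2$ and
$z\in\cc$ satisfy $\rho^2+|z|^2\ge1/4$. Then, outside an event of probability
at most $N^{-D}$, the inequality $N\rho\eta_N\ge k$ implies that for all
$n\le N$,
\begin{equation}\label{eq:goal}
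|(Y_n)_{\bu\bv}|\le\tfrac12\omega_{\bu\bv}\qquad\text{for all }\bu,\bv\in\cV.
\end{equation}
\end{prop}

We prove this in Section~\ref{sec:flow}. First we use it to select the initial
value.

\begin{proof}[\bf Proof of Theorem~\ref{thm:res}]
The grid
\[
\cR:=\big\{\rho\in(0,2]:\ N^2\rho^2\in\mathbb{N},\ \rho^2+|z|^2\ge1/4\big\}
\]
has at most $4N^2$ points. Take $K=K(D+3)$. With probability at least
$1-N^{-D}$, the implication in Proposition~\ref{prop:flow} holds at every point
of $\cR$. We work on this event.

Let $\Phi(\rho):=N\rho\,\eta_N(\rho)$. By Lemma~\ref{lem:lip},
$\Phi(2)\ge2N\ge k$, so there is a smallest $\rho\in\cR$ with
$\Phi(\rho)\ge k$. For this $\rho$, \eqref{eq:trace} and \eqref{eq:goal} give
$|\mu_n-\rho|\le\rho/2$ for all $n$. Hence
$f(\rho)/2\le f(\mu_n)\le2f(\rho)$ by \eqref{eq:loglip}, and
\begin{equation}\label{eq:frho}
\rho>\rho-\eta_N=\frac1N\sum_{n=1}^Nf(\mu_n)\ge\frac{f(\rho)}{2}.
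\end{equation}
This says that $\rho^2+|z|^2>1/2$. Also $\rho^2\ge\rho\eta_N\ge k/N$. It follows
that $\rho_-:=(\rho^2-N^{-2})^{1/2}$ belongs to $\cR$, and so $\Phi(\rho_-)<k$.
By Lemma~\ref{lem:lip} and $\eta_N\le\rho\le2$,
\[
\Phi(\rho)^2\le\Phi(\rho_-)^2+8\le4k^2.
\]
Finally, \eqref{eq:goal} and \eqref{eq:frho} give
$|G_N(\eta_N)_{\bx\bx}|\le\max_nf(\mu_n)+\rho/2\le5\rho$. Thus $\eta=\eta_N$
satisfies $\eta\ge k/(2N)\ge1/N$ and
$\eta\,|G_N(\eta)_{\bx\bx}|\le5\Phi(\rho)/N\le10k/N$.
\end{proof}

\section{Proof of Proposition~\ref{prop:flow}}\label{sec:flow}

We first record the consequences of \eqref{eq:goal} at earlier times, then
compute one increment of $Y_n$, and finally bound its exponential moment. We
choose a small constant $\delta>0$, then $K$ large in terms of $\delta$ and
$D$, and then $N$ large. The constants $c$, $C$ and all implicit constants are
independent of $\delta$ and $K$.

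For $n\in[N]$ let $\cA_n$ be the event that $N\rho\eta_n\ge k$ and that
\eqref{eq:goal} holds for $Y_0,\dots,Y_{n-1}$. These events decrease with $n$,
and $\cA_n\in\cF_{n-1}$. On $\cA_n$ we write
\[
G^-:=G_{n-1}(\eta_{n-1}),\qquad G:=G_{n-1}(\eta_n),\qquad
\psi_n:=\sqrt{\frac{\rho}{N\eta_n}},\qquad\psi_*:=\frac{\rho}{\sqrt k}.
\]
Then $N^{-1/2}\le\psi_n\le\psi_*\le2/\sqrt k$, and the resolvent identity reads
\begin{equation}\label{eq:shift}
G-G^-=-\frac{\ii f(\mu_n)}{N}\,G^-G.
\end{equation}

\begin{lem}\label{lem:apriori}
On $\cA_n$ we have $\mu_n\asymp\rho$, $|(M_n)_{ab}|\lesssim\omega_{ab}$ and
$\eta_{n-1}/\eta_n=1+O(\psi_n^2)$, and for $\bu,\bv\in\cV$,
\begin{equation}\label{eq:apriori}
\|G^-\bv\|_2^2\le\|G\bv\|_2^2\lesssim N\psi_n^2,\qquad
|(G-G^-)_{\bu\bv}|\lesssim\rho\psi_n^2,\qquad
|G_{\bu\bv}|\lesssim\omega_{\bu\bv}.
\end{equation}
The first estimate also holds for the adjoints. Moreover, for every
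realization,
\begin{equation}\label{eq:sum}
\sum_{n=1}^N\one_{\cA_n}\psi_n^3\lesssim\psi_*.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:trace}, $|\mu_j-\rho|\le\rho/2$ for $j\le n$. Hence
$\mu_j^2+|z|^2\ge1/16$ and $|(M_j)_{ab}|\lesssim\omega_{ab}$. In particular
$\eta_{n-1}-\eta_n\lesssim\rho/N=\psi_n^2\eta_n$. Since
$G^-=\cM_{n-1}+Y_{n-1}$ and $\sum_j|u_j||v_j|\le1$, we also have
$|G^-_{\bu\bv}|\lesssim\omega_{\bu\bv}$. As $\eta_n\le\eta_{n-1}\le2\eta_n$,
the spectral theorem gives
\[
\|G^-\bv\|_2^2\le\|G\bv\|_2^2\le4\|G^-\bv\|_2^2
=\frac{4\Im G^-_{\bv\bv}}{\eta_{n-1}}\lesssim N\psi_n^2.
\]
Both resolvents are normal, so the same holds for their adjoints. The second
estimate in \eqref{eq:apriori} now follows from \eqref{eq:shift} and
Cauchy--Schwarz, and it implies the third.

For \eqref{eq:sum}, let $n$ be the last index for which $\cA_n$ holds, if there
is one, and let $j\le n$. If $|z|\le2$, then
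$\psi_{j-1}^{-2}-\psi_j^{-2}=f(\mu_j)/\rho\ge c$. The sum is then at most
$\sum_{l\ge0}(\psi_*^{-2}+cl)^{-3/2}\lesssim\psi_*$. If $|z|>2$, then
$f(\mu_j)\le\rho/2$, so $\eta_j\ge\rho/2$ and $\psi_j^3\le2\psi_*/N$.
\end{proof}

Fix $\bu,\bv\in\cV$, of types $s$ and $t$. Until the end of the proof of
Lemma~\ref{lem:mgf} we fix $n$ and work on $\cA_n$, and all probabilities,
expectations and $L^p$ norms are conditional on $\cF_{n-1}$.

Collect the new off-diagonal entries in a vector $\bxi$, supported on the sites
$j<n$, with $\xi_{(j,1)}=X_{jn}$ and $\xi_{(j,2)}=\overline{X_{nj}}$. Its
coordinates are independent of each other and of $\cF_{n-1}$. In $H_n$, site
$n$ is coupled to the earlier sites by the two-column matrix
$h:=(E_2\bxi,E_1\bxi)$. Schur's complement formula gives
\begin{equation}\label{eq:schur}
G_n(\eta_n)_{\bu\bv}=G_{\bu\bv}+\langle u_n-\alpha,\,g(v_n-\beta)\rangle,
\qquad\alpha:=h^*G^*\bu,\quad\beta:=h^*G\bv,
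\end{equation}
where $g$ is the $2\times2$ matrix determined by
\[
g^{-1}=\begin{pmatrix}-\ii\eta_n&X_{nn}-z\\
\overline{X_{nn}}-\bar z&-\ii\eta_n\end{pmatrix}-h^*Gh .
\]
By \eqref{eq:m}, $\ee[h^*Gh]=\ii(m_{n-1}(\eta_n)-\eta_n)I$. Therefore
$g^{-1}=M_n^{-1}+\Delta$, with
\begin{equation}\label{eq:Delta}
\Delta:=\begin{pmatrix}0&X_{nn}\\\overline{X_{nn}}&0\end{pmatrix}
-\big(h^*Gh-\ee[h^*Gh]\big)+\ii\big(\mu_n-m_{n-1}(\eta_n)\big)I .
\end{equation}
We introduce the weighted size of $\alpha$ and $\beta$, and a good event:
\[
S:=\max_{a\in\{1,2\}}\max\left\{\frac{|\alpha_a|}{\omega_{sa'}},
\frac{|\beta_a|}{\omega_{a't}}\right\},\qquad
\cB_n:=\big\{S\le1,\ |\Delta_{ab}|\le\delta\omega_{ab}\text{ for all }a,b\big\}.
\]
For any four types the weights satisfy
\begin{equation}\label{eq:weights}
\rho/2\le\omega_{ab}=\omega_{a'b'}\le2,\qquad
\omega_{sa}\,\omega_{ab}\,\omega_{bt}\le4\omega_{st}.
\end{equation}
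Indeed, the product is $\rho$ or $\rho^3$ if $s=t$, and is $1$ or $\rho^2$ if
$s\ne t$.

\begin{lem}\label{lem:step}
There is a constant $c_1>0$ such that, on $\cA_n$,
\begin{equation}\label{eq:step}
\|\alpha\|_{L^8}+\|\beta\|_{L^8}+\|\Delta\|_{L^2}\lesssim\psi_n,\qquad
\ee\big[\e^{c_1kS^2}\one_{\cB_n}\big]\lesssim1,\qquad
\pp(\cB_n^c)\le N^{-D-4}.
\end{equation}
On $\cA_n\cap\cB_n$ we have $|(g-M_n)_{ab}|\lesssim\delta\omega_{ab}$ and
$\|g-M_n\|\lesssim\|\Delta\|$.
\end{lem}

\begin{proof}
We apply the concentration estimates of Lemma~\ref{lem:conc} to
\[
\alpha_a=\langle\bxi,E_{a'}G^*\bu\rangle,\qquad
\beta_a=\langle\bxi,E_{a'}G\bv\rangle,\qquad
(h^*Gh)_{ab}=\langle\bxi,E_{a'}GE_{b'}\bxi\rangle .
\]
Summing \eqref{eq:apriori} over the coordinate vectors gives
$\|G\|_{\HS}\lesssim N\psi_n$. The last term of \eqref{eq:Delta} is
$O(\rho\psi_n^2)$ by \eqref{eq:loglip} and Lemma~\ref{lem:apriori}, and
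$\|X_{nn}\|_{L^2}\le\psi_n$. The moment bounds now follow from
Lemma~\ref{lem:conc}(i).

Next divide the three forms by $\omega_{sa'}$, $\omega_{a't}$ and
$\omega_{ab}$ respectively. By \eqref{eq:apriori}, all their coefficients are
then $O(1)$. The other hypotheses of Lemma~\ref{lem:conc}(ii) hold because
\[
\psi_n^2/\rho^2\le1/k,\qquad \|G\|/\rho\le1/(\rho\eta_n)\le N/k .
\]
Thus $\pp(S>y)\le16\e^{-cky^2}$ for $0\le y\le1$, and integration gives the
exponential moment with $c_1=c/2$. For large $N$, the first and last terms of
\eqref{eq:Delta} contribute at most $\delta\omega_{ab}/2$ to $|\Delta_{ab}|$.
Hence $\pp(\cB_n^c)\lesssim N\e^{-c\delta^2k}$, which proves \eqref{eq:step}
when $K$ is large.

On $\cB_n$ we expand $g-M_n=\sum_{l\ge1}(-M_n\Delta)^lM_n$. By
\eqref{eq:weights} and induction, the $(a,b)$ entry of the $l$-th term is at
most $(C\delta)^l\omega_{ab}$ in modulus. This proves the entrywise bound for
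small $\delta$. The norm bound follows from $g-M_n=-g\Delta M_n$.
\end{proof}

For a $2\times2$ matrix $T$ put
\[
W(T):=(G-G^-)_{\bu\bv}+\langle\alpha,T\beta\rangle
-\langle\alpha,Tv_n\rangle-\langle u_n,T\beta\rangle .
\]
Then \eqref{eq:schur} becomes
\begin{equation}\label{eq:incr}
(Y_n-Y_{n-1})_{\bu\bv}=W(g)+\langle u_n,(g-M_n)v_n\rangle .
\end{equation}
Let $Z_n:=W(g)$ on $\cA_n\cap\cB_n$ and $Z_n:=0$ otherwise. Set
\[
w_n:=|u_n|+|v_n|,\qquad q_n:=\one_{\cA_n}\big(\psi_n^3/\psi_*+w_n^2\big).
\]
The variable $q_n$ is $\cF_{n-1}$-measurable, and $\sum_nq_n\le C$ by
\eqref{eq:sum}.

\begin{lem}\label{lem:mgf}
Let $\zeta\in\{\pm1,\pm\ii\}$ and $V_n:=\delta k\Re(\zeta Z_n)/\omega_{st}$.
Then
\[
\ee\big[\e^{V_n}\mid\cF_{n-1}\big]\le\exp(C\delta^2kq_n).
\]
\end{lem}

\begin{proof}
Off $\cA_n$ both sides equal $1$. On $\cA_n$ we begin with the cancellation for
which \eqref{eq:char} was designed. The vectors $\alpha$ and $\beta$ are
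centered, and on the sites $j<n$,
\[
\ee[hM_nh^*]=\sum_{a,b}(M_n)_{ab}\,E_{a'}\,\ee[\bxi\bxi^*]\,E_{b'}
=\frac{\ii f(\mu_n)}{N}I .
\]
Using \eqref{eq:shift} twice, and then \eqref{eq:apriori} and
$\|G\|\le1/\eta_n$, we obtain
\begin{equation}\label{eq:cancel}
\ee W(M_n)=\frac{\ii f(\mu_n)}{N}(G^2-G^-G)_{\bu\bv}
=\frac{f(\mu_n)^2}{N^2}(G^-G^2)_{\bu\bv}=O(\rho\psi_n^4).
\end{equation}

Let $R:=\psi_n^2+|\alpha||\beta|+w_n(|\alpha|+|\beta|)$. By
Lemmas~\ref{lem:apriori} and~\ref{lem:step},
\[
\|R\|_{L^4}\lesssim\psi_n(\psi_n+w_n),\qquad|Z_n|\lesssim R,\qquad
|Z_n-W(M_n)|\lesssim\big(\|\Delta\|+\one_{\cB_n^c}\big)R .
\]
Since $\pp(\cB_n^c)\le1/N\le\psi_n^2$, Cauchy--Schwarz and \eqref{eq:cancel}
give
\[
|\ee Z_n|\lesssim\psi_n^2(\psi_n+w_n)\lesssim\psi_*q_n,\qquad
\|Z_n\|_{L^4}^2\lesssim\psi_n^2(\psi_n+w_n)^2\lesssim\psi_*^2q_n .
\]
As $\psi_*/\omega_{st}\le2/\sqrt k$ and $\delta\sqrt k\ge1$, it follows that
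\begin{equation}\label{eq:low}
|\ee V_n|+\|V_n\|_{L^4}^2\lesssim\delta^2kq_n .
\end{equation}

We also need a tail bound. On $\cB_n$ we have
$|g_{ab}|\lesssim\omega_{a'b'}$, $|\alpha_a|\le S\omega_{sa'}$ and
$|\beta_b|\le S\omega_{b't}$. Since $\bu$ and $\bv$ have types $s$ and $t$, also
$|(u_n)_a|\le w_n\omega_{sa'}$ and $|(v_n)_b|\le w_n\omega_{b't}$. By
\eqref{eq:apriori} and \eqref{eq:weights}, then,
$|Z_n|\lesssim\omega_{st}(k^{-1}+S^2+w_nS)$. For small $\delta$, the
arithmetic-geometric mean inequality yields
\[
2|V_n|\le C\delta\,(1+kS^2+kw_nS)\le1+c_1kS^2+C\delta^2kw_n^2 .
\]
Since $V_n=0$ off $\cB_n$, \eqref{eq:step} gives
$\ee\,\e^{2|V_n|}\le C\exp(C\delta^2kq_n)$. If $\delta^2kq_n\ge1$, this already
proves the lemma. Otherwise $\ee\,\e^{2|V_n|}\lesssim1$, and
$\e^y\le1+y+y^2\e^{|y|}$ together with \eqref{eq:low} gives
\[
\ee\,\e^{V_n}\le1+\ee V_n+\|V_n\|_{L^4}^2\big(\ee\,\e^{2|V_n|}\big)^{1/2}
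\le1+C\delta^2kq_n .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:flow}]
By Lemma~\ref{lem:mgf}, the process
$\exp\big(\sum_{j\le n}(V_j-C\delta^2kq_j)\big)$ is a supermartingale. Since
$\sum_jq_j\le C$, Markov's inequality for the four values of $\zeta$ gives, for
each $n$ and for $\delta$ small,
\[
\pp\Big(\Big|\sum_{j\le n}Z_j\Big|\ge\frac{\omega_{\bu\bv}}4\Big)
\le4\exp\Big(-\frac{\delta k}{8}+C\delta^2k\Big)\le4\e^{-\delta k/16}.
\]
For large $K$ this is at most $N^{-D-4}$, as is $\pp(\cA_n\cap\cB_n^c)$. There
are $O(N^3)$ triples $(n,\bu,\bv)$, so with probability at least $1-N^{-D}$
none of these exceptional events occurs. Assume this.

If $\cA_n$ holds, then so do $\cA_j$ and $\cB_j$ for all $j\le n$. Summing
\eqref{eq:incr} and using the entrywise bound of Lemma~\ref{lem:step}, we find
for all $\bu,\bv\in\cV$ that
\[
|(Y_n)_{\bu\bv}|\le\frac{\omega_{\bu\bv}}4
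+C\delta\,\omega_{\bu\bv}\sum_{j\le n}|u_j||v_j|\le\frac{\omega_{\bu\bv}}2,
\]
again for $\delta$ small. Thus $\cA_n$ implies \eqref{eq:goal} for $Y_n$. Now
suppose that $N\rho\eta_N\ge k$. Then $N\rho\eta_n\ge k$ for every $n$, and
$\cA_1$ holds because $Y_0=0$. By induction, $\cA_n$ and \eqref{eq:goal} hold
for all $n\in[N]$.
\end{proof}

\appendix

\section{Linear and quadratic forms}

We use three classical facts; see, e.g., \cite{BLM}. Let $\zeta_j$ be
independent centered complex random variables with sum $\Sigma$, and let
$p\ge2$. First, the Marcinkiewicz--Zygmund inequality gives
$\|\Sigma\|_{L^8}^2\lesssim\sum_j\|\zeta_j\|_{L^8}^2$. Second, if
$|\zeta_j|\le L$ and $\sum_j\ee|\zeta_j|^2\le\sigma^2$, Bernstein's inequality
gives
\begin{equation}\label{eq:bern}
\pp(|\Sigma|>y)\le4\e^{-c\min(y^2/\sigma^2,\,y/L)},\qquad
\|\Sigma\|_{L^p}\lesssim\sqrt p\,\sigma+pL .
\end{equation}
Third, let $\bga$ have independent, centered, rotation invariant complex
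Gaussian coordinates of variance $1/N$. For a deterministic vector $\bb$ and
matrix $B$, Gaussian moments and Gaussian concentration give
\begin{equation}\label{eq:gauss}
\|\langle\bga,\bb\rangle\|_{L^p}\asymp\sqrt{\frac pN}\,\|\bb\|_2,\qquad
\big\|\,\|B\bga\|_2\big\|_{L^p}\lesssim\frac{\|B\|_{\HS}+\sqrt p\,\|B\|}{\sqrt N}.
\end{equation}

The quadratic tail bound below is of a known kind; compare \cite{GLZ}. We prove
it by decoupling and comparison with a Gaussian form, as in \cite{RVHW}.

\begin{lem}\label{lem:conc}
Let $\bxi\in\cc^d$, $d\le2N$, have independent coordinates satisfying the
conditions in \eqref{eq:trunc}. Let $\bb\in\cc^d$ and $B\in\cc^{d\times d}$ be
deterministic, and put $Q:=\langle\bxi,B\bxi\rangle-N^{-1}\Tr B$.
\begin{enumerate}
\item[\rm(i)] We have
$\|\langle\bxi,\bb\rangle\|_{L^8}\lesssim N^{-1/2}\|\bb\|_2$ and
$\|Q\|_{L^2}\lesssim N^{-1}\|B\|_{\HS}$.
\item[\rm(ii)] Let $2\le k\le N^{1/8}$ and $0\le y\le1$. If
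$\|\bb\|_\infty\lesssim1$ and $\|\bb\|_2^2\lesssim N/k$, then
\[
\pp(|\langle\bxi,\bb\rangle|>y)\le4\e^{-cky^2}.
\]
If $\max_{i,j}|B_{ij}|\lesssim1$, $\|B\|\lesssim N/k$ and
$\|B\|_{\HS}^2\lesssim N^2/k$, then
\[
\pp(|Q|>y)\lesssim N\e^{-cky^2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The linear estimates follow from the Marcinkiewicz--Zygmund inequality and from
\eqref{eq:bern} with $\sigma^2,L\lesssim1/k$. Expanding the square gives
\[
\ee|Q|^2\le\sum_j|B_{jj}|^2\,\ee|\xi_j|^4+\frac{2}{N^2}\sum_{i\ne j}|B_{ij}|^2,
\]
which completes (i). For the quadratic tail it suffices to prove
\begin{equation}\label{eq:Qp}
\|Q\|_{L^p}\lesssim N^{1/p}\sqrt{p/k},\qquad2\le p\le k .
\end{equation}
Indeed, we may then apply Markov's inequality with $p=cky^2$ and $c$ small, and
the claim is trivial if $cky^2<2$.

By \eqref{eq:bern}, the diagonal part $\sum_jB_{jj}(|\xi_j|^2-N^{-1})$ has $L^p$
norm $O(pN^{-1/2})$, which is acceptable. The off-diagonal part is four times
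the average of $\sum_{i\in J,\,j\notin J}B_{ij}\bar\xi_i\xi_j$ over all subsets
$J\subset[d]$. Each such sum is bilinear in two independent vectors, and its
matrix is a submatrix of $B$, which satisfies the same hypotheses. It is
therefore enough to bound $\langle\bxi,B\bxi'\rangle$, where $\bxi'$ is an
independent copy of $\bxi$.

For every deterministic $\bb$, \eqref{eq:bern} and \eqref{eq:gauss} give
\[
\|\langle\bxi,\bb\rangle\|_{L^p}\lesssim
\|\langle\bga,\bb\rangle\|_{L^p}+pN^{-1/4}\|\bb\|_p .
\]
Apply this conditionally, first to $\bxi$ and then to $\bxi'$, with independent
Gaussian vectors $\bga$ and $\bga'$. We get
\[
\|\langle\bxi,B\bxi'\rangle\|_{L^p}\lesssim\|\langle\bga,B\bga'\rangle\|_{L^p}
+pN^{-1/4}\big(\ee\|B\bxi'\|_p^p+\ee\|B^*\bga\|_p^p\big)^{1/p}.
\]
By \eqref{eq:gauss}, the first term is at most
$C(\sqrt p\,\|B\|_{\HS}+p\|B\|)/N\lesssim\sqrt{p/k}$. Since the entries of $B$
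are bounded, each coordinate of $B\bxi'$ and of $B^*\bga$ has $L^p$ norm
$O(\sqrt p)$, by \eqref{eq:bern} and \eqref{eq:gauss}. The second term is thus
$O(p^{3/2}N^{-1/4}N^{1/p})$. As $p\sqrt k\le N^{1/4}$, this proves
\eqref{eq:Qp}.
\end{proof}

\end{document}
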